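# The Full Plane Wave Superalgebra in the Quantized U(4) Formalism of the Type IIB Superstring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an operator solution of the N=(2,2) action of Berkovits and Maldacena for the type IIB superstring on the maximally supersymmetric plane wave. The solution does not use the light-cone gauge and is exact in the Ramond-Ramond flux. Its stress tensors close with $c=6$, and at fixed nonzero $p^+$ its physical states are those of the light-cone string. All 30 bosonic and 32 fermionic generators of the background are realized by currents built from the covariant superfields. They commute with the superconformal constraints and close without anomaly. Adjoining any other rotation of the free light-cone fields, such as one of the ten remaining generators of U(4), makes the algebra infinite dimensional.

## 1. Introduction

A string theory test of the AdS/CFT correspondence [1] requires control of the worldsheet in the presence of Ramond-Ramond flux. The simplest example is the plane wave of [2], which has 30 bosonic and 32 fermionic symmetries and is dual to a sector of N=4 Yang-Mills theory [3]. Metsaev and Tseytlin [4,5] found its string spectrum and symmetry generators in the light-cone gauge. There the fields are free and massive, but worldsheet conformal invariance is lost.

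The U(4) formalism [6,7] keeps an N=(2,2) superconformal symmetry. Berkovits and Maldacena [8] wrote its action for the pp-waves of [9], and argued by power counting that the beta function vanishes to all orders. Twenty supersymmetries are manifest in flat space, and they exhibited four on these pp-waves. Trivedi [10] realized a U(4) algebra and 16 odd generators on the plane wave after imposing the light-cone gauge. He identified an SO(4) subalgebra with generators of [4]. He left open the meaning of the other generators, the removal of the gauge condition, and the quantization of the covariant action.

The closest operator treatment is that of Kazama and Yokoi [11], for the Green-Schwarz string in semi-light-cone gauge. They constructed two Virasoro algebras on a single time slice and recovered the light-cone spectrum; the ordering problems involved are examined in [12]. They also solved the classical equations, but could not determine the brackets of the modes or the chiral part of the longitudinal coordinate. They listed DDF operators on the plane wave as an open problem [13], and later constructed such operators and the quantum symmetry generators in flat space [14]. Free-mode operator solutions are known for NS-NS plane waves [15]. The pure spinor action on the plane wave is discussed in [16].

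In this paper we solve the quantum U(4) model and realize the entire symmetry superalgebra in it. Section 2 gives the general classical solution. In section 3 we promote it to an operator solution, find the one quantum correction that it needs, and compute the central charge. Section 4 determines the physical states. In sections 5 and 6 we construct the DDF operators and the 62 generators and compute their algebra. We end by comparing them with the generators of [4] and [10].

Two ideas are borrowed. Using the light-cone oscillators as canonical variables, and correcting the remaining momenta by an anomaly potential, is Kuchař's method for parametrized massless fields [17]. The logarithmic term in our stress tensor is an N=2 analogue of the term in [18]. We treat a single closed string at fixed $p^+>0$, and do not consider amplitudes.

## 2. Worldsheet action

We work on the Lorentzian cylinder, with $z=\tau+\sigma$, $\bar z=\tau-\sigma$ and
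$$D_\pm=\frac{\partial}{\partial\kappa^\pm}+\kappa^\mp\partial,\qquad \{D_+,D_-\}=2\partial .$$
The even superfields $X^{\pm l}$, $1\le l\le4$, and the odd superfields $\Theta^\pm,\bar\Theta^\pm$ are annihilated by $D_\mp$ and $\bar D_\mp$. The odd momenta obey $\bar D_\mp W^\pm=D_\mp\bar W^\pm=0$. Up to a sign convention for $W$, the action of [8] is
$$\begin{aligned}S_{pp}=\int d^2z\,d^4\kappa\,\big(&X^+\!\cdot X^-+\Theta^-W^++\Theta^+W^-+\bar\Theta^-\bar W^++\bar\Theta^+\bar W^-\\&+Y^-\Theta^+\bar\Theta^++Y^+\Theta^-\bar\Theta^-\big),\qquad Y^\pm=\tfrac m2X^\pm\!\cdot X^\pm .\end{aligned}\tag{2.1}$$
Here $m>0$ is proportional to the flux, and $m=4$ in [10]. The component action in [10] omits couplings to derivatives of the lowest components of $\Theta,\bar\Theta$, so we stay in superspace. The action is unchanged when barred and unbarred quantities are exchanged and $m\to-m$. We display only one of each pair of formulas related in this way.

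Define
$$\Lambda^\pm=D_\pm\Theta^\pm,\qquad P^\pm=D_\pm(W^\pm+Y^\pm\bar\Theta^\mp),$$
and let $\theta^\pm,\lambda^\pm$ be the lowest components of $\Theta^\pm,\Lambda^\pm$. The equations of motion are
$$\begin{aligned}&\bar D_\pm\Theta^\pm=0,\qquad D_\pm\bar D_\pm X^\pm=m\Lambda^\pm\bar\Lambda^\pm X^\mp,\\&D_\pm P^\pm=\bar D_\pm P^\pm=0,\qquad \bar D_\mp P^\pm=-\bar\Lambda^\mp D_\pm Y^\pm .\end{aligned}\tag{2.2}$$
They imply $\bar D_\pm T=0$ for the stress tensor
$$T=T_\Theta+T_X,\qquad T_\Theta=P^+\Lambda^--P^-\Lambda^+,\qquad T_X=D_+X^+\!\cdot D_-X^- .\tag{2.3}$$

As in [8], we introduce a holomorphic superfield $\rho$ by $D_\pm\rho=\Theta^\mp\Lambda^\pm$. Its lowest component obeys
$$\partial\rho=\nu\equiv\lambda^+\lambda^--\theta^+\partial\theta^--\theta^-\partial\theta^+ .\tag{2.4}$$
The light-cone coordinates of a point on the string are $t=\frac12(\rho+\bar\rho)$ and $\varsigma=\frac12(\rho-\bar\rho)$. Since $t$ is single valued, $\nu$ and $\bar\nu$ have the same average $\alpha$, which is proportional to $p^+$. Thus $\varsigma$ has period $2\pi\alpha$.

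We assume that $\lambda^\pm$ and $\bar\lambda^\pm$ are invertible. The map from $(z,\kappa^\pm)$ to $(\rho,\xi^\pm=\Theta^\pm)$ is then superconformal:
$$D_\pm=\Lambda^\pm\nabla_\pm,\qquad \nabla_\pm=\frac{\partial}{\partial\xi^\pm}+\xi^\mp\partial_\rho .$$
Writing $X^\pm=\phi^\pm(\rho,\Theta,\bar\rho,\bar\Theta)$ turns the equation for $X$ into the linear equation $\nabla_\pm\bar\nabla_\pm\phi^\pm=m\phi^\mp$. Its general solution gives
$$X^\pm=x^\pm+\Theta^\pm\psi^\pm+\bar\Theta^\pm\bar\psi^\pm-m\,\Theta^\pm\bar\Theta^\pm x^\mp .\tag{2.5}$$
The fields on the right are evaluated at $(\rho\pm\Theta^+\Theta^-,\ \bar\rho\pm\bar\Theta^+\bar\Theta^-)$ and obey
$$4\partial_\rho\partial_{\bar\rho}x^\pm=-m^2x^\pm,\qquad 2\partial_{\bar\rho}\psi^\pm=-m\bar\psi^\mp,\qquad 2\partial_\rho\bar\psi^\pm=m\psi^\mp .\tag{2.6}$$
Their normal modes are $e^{\pm i(\omega_nt-n\varsigma/\alpha)}$, with $\omega_n=\sqrt{m^2+n^2/\alpha^2}$. Equation (2.5) is therefore the normal mode expansion with the gauge condition removed. The fermions $\psi^\pm$ are called $s^\mp$ in [8,10].

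To solve for the momenta, let $j=\nabla_+\phi^+\!\cdot\nabla_-\phi^-$, which obeys $\bar\nabla_\pm j=\mp\nabla_\mp Y^\mp$. Consider the system
$$\nabla_+\pi^+=\bar\nabla_+\pi^+=0,\qquad \nabla_-\pi^+=-\nabla_-j,\qquad \bar\nabla_-\pi^+=-\nabla_+Y^+ .\tag{2.7}$$
The integrability conditions from $\{\nabla_-,\bar\nabla_\pm\}=0$ follow from the two equations for $j$. Those from the other vanishing anticommutators hold identically. The remaining anticommutators define $\partial_\rho\pi^+$ and $\partial_{\bar\rho}\pi^+$, consistently by the Jacobi identities. Hence $\pi^+$ exists on the covering space of the cylinder, and is unique up to a constant. With $\pi^-=\pi^++j$, the general solution for the momenta is
$$P^\pm=P_f^\pm+\Lambda^\pm\pi^\pm,\qquad D_\pm P_f^\pm=\bar D_+P_f^\pm=\bar D_-P_f^\pm=0 .\tag{2.8}$$

Adding a constant to $\pi^\pm$ shifts $P^\pm$ by a multiple of $\Lambda^\pm$. This is the translation of the longitudinal coordinate generated by $p^+$ [8]. Since we fix $p^+$, we need only operators invariant under this shift. Now $D_\pm(P^\pm/\Lambda^\pm)=0$, so the unbarred derivatives of $P^\pm/\Lambda^\pm$ are all derivatives of $T_\Theta/(\Lambda^+\Lambda^-)$. The barred derivatives are given by (2.2). The invariant part of the momenta is thus contained in $T_\Theta$.

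## 3. Quantizing the action

We quantize canonically on null lines. After an integration by parts, the terms in the interaction that contain $\bar\partial$ are proportional to $\bar\partial\Theta$ or $\bar\partial\bar\Theta$. The first kind is absorbed in the definition of $P$, and the second affects only the barred momenta. At fixed $(\bar z,\bar\kappa)$, the brackets of $\Theta$, $P$ and $D_\pm X^\pm$ are therefore those of flat space. We look for operators with three properties:

1. They obey (2.2). Composite operators are defined by splitting points along a null line and subtracting the flat space singularity.
2. On each null line, their operator products have the flat space singularities. For the momenta we impose this on the combinations that commute with $p^+$.
3. They commute or anticommute at spacelike separation.

We first record the flat space singularities. Set
$$\kappa_{12}=\kappa_1-\kappa_2,\qquad z_{12}=z_1-z_2-\kappa_1^+\kappa_2^--\kappa_1^-\kappa_2^+,\qquad u_{12}=z_{12}+\kappa_{12}^+\kappa_{12}^- ,$$
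with the prescription $z_1-z_2-i0$. In units $\alpha'=2$,
$$D_+X^{+l}(1)\,D_-X^{-k}(2)\sim-\delta^{lk}D_{1+}D_{2-}\log u_{12}=\frac{2\delta^{lk}}{u_{21}},\qquad P^\pm(1)\,\Theta^\mp(2)\sim-\frac{2\kappa_{12}^\mp}{z_{12}} .\tag{3.1}$$
For a scalar superfield $\Phi$, Wick's theorem then gives
$$T(1)\Phi(2)\sim\mathcal K_{12}\Phi(2),\qquad \mathcal K_{12}=\frac2{z_{12}}\big(\kappa_{12}^+D_+-\kappa_{12}^-D_-+2\kappa_{12}^+\kappa_{12}^-\partial\big).\tag{3.2}$$
Equivalently, the integral $T(\zeta)$ of the $\kappa^+\kappa^-$ component of $\zeta T/2\pi i$ generates
$$\delta_\zeta\Phi=4\zeta\,\partial\Phi+2D_-\zeta\,D_+\Phi+2D_+\zeta\,D_-\Phi .\tag{3.3}$$
The N=2 algebra reads
$$T(1)T(2)\sim\frac{4c}{3z_{12}^2}+\Big(\frac{4\kappa_{12}^+\kappa_{12}^-}{z_{12}^2}+\mathcal K_{12}\Big)T(2).\tag{3.4}$$
In flat space $T_X$ has $c=12$ and $T_\Theta$ has $c=-6$.

**Free fields.** We build the solution from two mutually commuting systems. The first is $\phi^\pm$, on its usual Fock space $\mathcal F$, with
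$$[x^{+l}(\varsigma),\partial_tx^{-k}(\varsigma')]=-\{\psi^{+l}(\varsigma),\psi^{-k}(\varsigma')\}=4\pi i\,\delta^{lk}\delta(\varsigma-\varsigma').$$
We Wick order $j$ and $Y^\pm$, so that (2.7) holds for operators.

The second system consists of periodic holomorphic superfields $\Theta^\pm$ and $P^\pm_{\rm per}$ with the contraction (3.1), together with their barred partners. Since $\Theta$ determines $\rho$ only up to a constant, we add the average $\rho_0$ of $\rho-\alpha z$ at $\kappa=0$, and its momentum $k_0=-i\partial/\partial\rho_0$. Define
$$P_f^\pm=P^\pm_{\rm per}+2k_0D_\pm(z\Theta^\pm),\qquad T_f=\;:\!P_f^+\Lambda^--P_f^-\Lambda^+\!:.\tag{3.5}$$
The term in $T_f$ containing $k_0$ is $-2k_0(\kappa^+D_+-\kappa^-D_-)\rho$. It adds exactly $(\delta_\zeta\rho_0)\,\partial/\partial\rho_0$ to $T_f(\zeta)$, and it produces no double contractions. Hence $T_f$ acts on both $\Theta$ and $\rho$ by (3.2), and it obeys (3.4) with $c=-6$.

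We expand this system about
$$\Theta^\pm=\sqrt\alpha\,\kappa^\pm,\qquad \rho=\alpha z .\tag{3.6}$$
Its states are polynomials in the creation modes, with coefficients that are formal power series in the zero modes. The average of $\nu$ commutes with $T_f$, $\Theta$ and $\rho$, and we set it equal to the number $\alpha$. This eliminates $\lambda_0^+\lambda_0^-$ and leaves the zero modes $\rho_0$, $\theta_0^\pm$ and $\log(\lambda_0^+/\lambda_0^-)$.

Functions of $\rho$ and $\Theta$ need no ordering, and are defined by Taylor expansion about (3.6). Only finitely many terms contribute to each coefficient of a matrix element between states of finite mode number. Each such coefficient in a correlation function of (2.5) is therefore a finite sum of derivatives of free Wightman functions.

**The solution.** We claim that properties 1–3 are satisfied by (2.5) together with
$$P^\pm=P_f^\pm+\Lambda^\pm\pi^\pm+2D_\pm\Big(\frac{\partial\Theta^\pm}{\Lambda^+\Lambda^-}\Big).\tag{3.7}$$
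The last term is the quantum correction. It is holomorphic and annihilated by $D_\pm$, so it does not disturb the equations of motion.

We begin with the contractions of $X$. The vacuum of $\mathcal F$ is supersymmetric. Together with chirality, this gives
$$\langle X^{+l}(1)X^{-k}(2)\rangle_{\mathcal F}=\delta^{lk}G(U_{12},\bar U_{12}),$$
where
$$U_{12}=\rho_1-\rho_2+\Theta_1^+\Theta_1^-+\Theta_2^+\Theta_2^--2\Theta_1^+\Theta_2^- ,$$
and $G$ is the scalar Wightman function on the cylinder,
$$G(U,\bar U)=\sum_{n\in\mathbb Z}2K_0\Big(m\sqrt{-(U+2\pi\alpha n-i0)(\bar U-2\pi\alpha n-i0)}\Big).$$
By the field equation, $\langle X^\pm X^\pm\rangle_{\mathcal F}$ is proportional to $(\Theta_1^\pm-\Theta_2^\pm)(\bar\Theta_1^\pm-\bar\Theta_2^\pm)G$. This vanishes on a null line, where the barred coordinates of the two points coincide. The point-split $Y^\pm$ thus equal their Wick ordered values, which establishes property 1.

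On a null line we also have $\bar U_{12}=0$. The $n=0$ term of $\partial_UG$ then reduces to $-1/(U-i0)$, because its mass corrections carry a factor $\bar U\log\bar U$. The other terms sum to a smooth odd function for $|U|<2\pi\alpha$. Therefore
$$\langle D_+X^{+l}(1)\,D_-X^{-k}(2)\rangle_{\mathcal F}=-\delta^{lk}D_{1+}D_{2-}\log U_{12}+R_{12}^{lk},\tag{3.8}$$
where $R_{12}$ is regular and vanishes at coincident points.

The function $U_{12}$ depends only on the chiral coordinates of point 1 and the antichiral coordinates of point 2. When $u_{12}=0$ these belong to one and the same superpoint, and then $U_{12}=0$. Hence $U_{12}/u_{12}$ is regular, and it is invertible because it equals $\alpha$ on (3.6). It follows that (3.8) has exactly the singularity (3.1). Since $T_X$ is defined by subtracting that singularity, its operator products with itself and with $D_\pm X^\pm$ are those of flat space. In particular, it has $c=12$.

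To find $T_X$ explicitly, set $\kappa_1=\kappa_2=0$ and $z_1-z_2=\epsilon$. Expanding about the midpoint and using (2.4), we obtain
$$U_{21}=-\epsilon\,\lambda^+\lambda^-+\epsilon^2\,\partial\theta^+\partial\theta^-+O(\epsilon^3),\qquad -D_{1+}D_{2-}\log U_{12}=\frac{2\lambda_1^+\lambda_2^-}{U_{21}} .$$
Introduce the abbreviations
$$L=\log\frac{\Lambda^+}{\Lambda^-},\qquad \Omega=\frac{\partial\Theta^+\partial\Theta^-}{\Lambda^+\Lambda^-}.$$
The finite part of the contraction is $-\partial L-2\Omega$ for each value of $l$. This is the N=2 Schwarzian derivative [19], up to sign. Thus
$$T_X=\Lambda^+\Lambda^-j-4\,\partial L-8\,\Omega .\tag{3.9}$$
Next, $D_\pm\Lambda^\mp=2\partial\Theta^\mp$ gives
$$\Lambda^\mp D_\pm\Big(\frac{\partial\Theta^\pm}{\Lambda^+\Lambda^-}\Big)=\partial\log\Lambda^\pm\pm2\Omega ,$$
and so (3.7) gives
$$T_\Theta=T_f-\Lambda^+\Lambda^-j+2\,\partial L+8\,\Omega .\tag{3.10}$$
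Adding (3.9) and (3.10), we find the exact stress tensor
$$T=T_f-2\,\partial\log\frac{\Lambda^+}{\Lambda^-}.\tag{3.11}$$

From (3.1) we have $T_f(1)L(2)\sim-4/z_{12}+\mathcal K_{12}L(2)$. Differentiating and symmetrizing gives
$$T_f(1)\,\partial L(2)+\partial L(1)\,T_f(2)\sim-\frac8{z_{12}^2}+\Big(\frac{4\kappa_{12}^+\kappa_{12}^-}{z_{12}^2}+\mathcal K_{12}\Big)\partial L(2).$$
Therefore $T$ obeys (3.4) with $c=-6+12=6$, for every $m$. It commutes with $\bar T$ and with the oscillators of $\phi$. It is at most linear in $P_f$, so it acts on $X$ by (3.2) with no anomalous term.

We can now finish the proof of property 2. On a null line, $T(\zeta)$ and $T_X(\zeta)$ generate the same transformation of $D_\pm X^\pm$. Their difference $T_\Theta$ therefore commutes with these fields, with their point-split product, and hence with $T_X$. It follows that $T_\Theta$ obeys (3.4) with $c=6-12=-6$. Since $T_X$ commutes with $\Theta$ and $\rho$, the operator $T_\Theta$ acts on them by (3.2). These are the required flat space relations.

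Finally, $X$ and $T_X$ commute at spacelike separation because $\phi$ is local, and Taylor expansion does not enlarge the support of a commutator. The commutator of $T$ with any of the fields is supported at equal values of $z$ modulo $2\pi$. Thus $T_\Theta=T-T_X$ is local as well, which proves property 3.

The critical value of $c$ was not imposed. With $d$ complex transverse fields, the same steps work when the coefficient 2 in (3.7) and (3.11) is replaced by $d/2$, and they give $c=3d-6$.

## 4. Physical states

Since $c=6$, the standard N=(2,2) BRST operator $Q_B$ is nilpotent. We take periodic ghosts in their Fock space, and treat the zero modes of the $c$ and $\gamma$ ghosts as creation operators. By (3.11), $Q_B$ does not act on $\mathcal F$. We now show that its cohomology on the other factor is one dimensional, using the filtration argument of [20].

Assign degree $+1$ to the fluctuations of $\Theta$ and $\rho$ and to the ghosts. Assign degree $-1$ to their momenta and to the antighosts. Then $Q_B=Q_0+Q'$, where $Q'$ raises the degree, and $Q_0$ is the product of the ghosts with the part of $T$ that is linear in the momenta alone. On (3.6), the transformation (3.3) becomes
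$$\delta\rho=4\alpha\zeta,\qquad \delta\theta^\pm=2\sqrt\alpha\,D_\mp\zeta,\qquad \delta\log\frac{\lambda^+}{\lambda^-}=2[D_+,D_-]\zeta .\tag{4.1}$$
For each Fourier mode, including the zero mode, this maps the four components of $\zeta$ isomorphically onto the four independent fluctuations.

Consequently $Q_0$ is a sum of two kinds of terms. One replaces a coordinate quantum by a ghost quantum. The other replaces an antighost quantum by a momentum quantum. Let $h$ be the sum of the reverse replacements, normalized so that $\{Q_0,h\}$ counts all quanta. This count vanishes only on the vacuum, so the cohomology of $Q_0$ is one dimensional.

The operator $Q_B$ preserves the total mode number. At fixed mode number and ghost number, the degree is bounded below and each degree is finite dimensional. The degree filtration is also complete, because we allowed formal series in the zero modes. Its spectral sequence therefore converges, and it stops at the first page since only one class is left. We conclude that
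$$H(Q_B)\cong\mathcal F .\tag{4.2}$$

One condition remains. The fields are unchanged if we shift $\rho_0$ and $\bar\rho_0$ by opposite constants and translate $\phi$ in $\varsigma$ to compensate. Physical states must be invariant under this redundancy, so we need the action of $k_0$ on the cohomology. Consider
$$R_\pm=\frac{\partial}{\partial\theta_0^\pm}-\theta_0^\mp\frac{\partial}{\partial\rho_0},\qquad \{R_+,R_-\}=-2ik_0 .\tag{4.3}$$
These operators shift $\Theta^\pm$ by constants and preserve the equation defining $\rho$. They commute with (3.3) and leave $L$ invariant, so they commute with $T$. Being odd, they vanish on a one dimensional cohomology. Hence $k_0$ vanishes there too, and so does $\bar k_0$.

The redundancy thus reduces to invariance under translations of $\varsigma$. The physical states are precisely the level-matched states of $\mathcal F$, which is the spectrum of [5].

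## 5. Bosonic generators

We now write the generators in terms of the covariant fields. For any superfield $\Phi$, define
$$\widehat\Phi=\exp\big(-\varepsilon^+\nabla_+-\varepsilon^-\nabla_--\bar\varepsilon^+\bar\nabla_+-\bar\varepsilon^-\bar\nabla_-\big)\Phi\,\Big|_{\kappa=\bar\kappa=0,\ \varepsilon=\theta,\ \bar\varepsilon=\bar\theta},\qquad \nabla_\pm=\frac{1}{\Lambda^\pm}D_\pm ,\tag{5.1}$$
where $\varepsilon$ is held constant during the differentiation. The series terminates, so $\widehat\Phi$ is a local composite field.

The exponential moves the point $(\rho,\xi)$ to $(\rho-\varepsilon^+\xi^--\varepsilon^-\xi^+,\ \xi-\varepsilon)$, which equals $(\rho,0)$ at $\varepsilon=\xi$. The composites
$$\widehat X^\pm=\frac{x_1\pm ix_2}{\sqrt2},\qquad \widehat{\nabla_\pm X^\pm}=S_1\pm iS_2,\qquad \widehat{\bar\nabla_\pm X^\pm}=\bar S_1\pm i\bar S_2\tag{5.2}$$
are therefore the fields $x^\pm,\psi^\pm,\bar\psi^\pm$ at the point $(\rho(z),\bar\rho(\bar z))$. Collect them into eight-component vectors $x=(x_1,x_2)$, $S=(S_1,S_2)$ and $\bar S=(\bar S_1,\bar S_2)$, and let $\Pi={\rm diag}(1_4,-1_4)$. Then (2.6) becomes
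$$4\partial\bar\partial x=-m^2\nu\bar\nu\,x,\qquad 2\bar\partial S=-m\bar\nu\,\Pi\bar S,\qquad 2\partial\bar S=m\nu\,\Pi S .\tag{5.3}$$

Let $f(\rho,\bar\rho)$ be a c-number solution of the first of these equations. Let $A$ and $B$ be real antisymmetric $8\times8$ matrices. We define
$$K[f]=\frac1{4\pi i}\oint\Big[(f\cdot\partial x-\partial f\cdot x)\,dz-(f\cdot\bar\partial x-\bar\partial f\cdot x)\,d\bar z\Big],\tag{5.4}$$
$$J(A,B)=\frac1{4\pi i}\oint:\!\Big[(\nu\,S\cdot BS-\partial x\cdot Ax)\,dz-(\bar\nu\,\bar S\cdot\Pi B\Pi\bar S-\bar\partial x\cdot Ax)\,d\bar z\Big]\!:,\tag{5.5}$$
$$\mathcal P=\frac1{4\pi i}\oint:\!\Big[\Big(S\cdot\partial S-\frac{\partial x\cdot\partial x}{\nu}\Big)dz+\bar\nu\Big(\frac{m^2}4x\cdot x-\frac m2\bar S\cdot\Pi S\Big)d\bar z\Big]\!: .\tag{5.6}$$
The colons denote Wick ordering in $\mathcal F$. The contours run in the direction of increasing $\sigma$; this orientation is reversed when barred and unbarred quantities are exchanged.

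Each integrand is closed by (5.3), and each is the pullback of a one-form on the $(\rho,\bar\rho)$ cylinder. Its integral therefore does not depend on $\rho$ or $\Theta$, and contains only the oscillators of $\phi$. By (3.11), these charges commute exactly with $T$, $\bar T$ and $Q_B$.

We may evaluate them on a slice of constant $t$, where
$$[x^I,\partial_tx^J]=4\pi i\,\delta^{IJ}\delta(\varsigma-\varsigma'),\qquad \{S^a,S^b\}=\{\bar S^a,\bar S^b\}=-2\pi i\,\delta^{ab}\delta(\varsigma-\varsigma').\tag{5.7}$$
We find $[K[f],x]=-f$. As $f$ runs over the normal modes, the $K[f]$ are the bosonic DDF operators [21] of the plane wave. The charge $J(A,B)$ acts by
$$(x,S,\bar S)\to(Ax,\ BS,\ \Pi B\Pi\bar S),\tag{5.8}$$
and $\mathcal P$ acts as $\partial_\rho$. The light-cone Hamiltonian is given by $iH=\mathcal P+\bar{\mathcal P}$, and $\mathcal P=\bar{\mathcal P}$ on physical states.

To select the rotations of the background, we regard each four-vector in (5.2) as a quaternion. For imaginary quaternions $r=(r_1,r_2,r_3,r_4)$, let $J(r)=J(A_r,B_r)$, where
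$$A_rx=(r_1x_1-x_1r_2,\ r_3x_2-x_2r_4),\qquad B_rS=(r_3S_1-S_1r_2,\ r_1S_2-S_2r_4).\tag{5.9}$$
These twelve charges generate SO(4)×SO(4). Only the diagonal subgroup, $r_1=r_3$ and $r_2=r_4$, is manifest in (2.1).

The 30 bosonic generators are $H$, $\alpha$, the twelve $J(r)$, and the sixteen $K[f]$ for which $f$ depends only on $t$. With a dot denoting $\partial_t$, their nonvanishing commutators are
$$\begin{aligned}&[K[f],K[g]]=\frac{\alpha}{2i}(f\cdot\dot g-\dot f\cdot g),\qquad [iH,K[f]]=-K[\dot f],\\&[J(r),K[f]]=-K[A_rf],\qquad [J(r),J(r')]=-J([r,r']).\end{aligned}\tag{5.10}$$

No constant can appear in the last relation, or in any other bracket of two quadratic charges below. These charges are conserved and have no explicit dependence on $t$. Since all $\omega_n$ are positive, they contain no pair creation terms, and so they annihilate the vacuum. An operator with this property is determined by its action on the fields.

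## 6. Fermionic generators

Let $(\eta,\bar\eta)$ be a commuting solution of the last two equations in (5.3), and let $M$ be a real $8\times8$ matrix. We define
$$F[\eta]=\frac1{2\pi i}\oint\big(\nu\,\eta\cdot S\,dz-\bar\nu\,\bar\eta\cdot\bar S\,d\bar z\big),\tag{6.1}$$
$$Q[M]=\frac1{2\pi i}\oint\Big(\partial x\cdot MS\,dz-\frac m2\,\bar\nu\,x\cdot M\Pi\bar S\,d\bar z\Big).\tag{6.2}$$
Both integrands are closed by (5.3), so these charges also commute with the constraints. We have $\{F[\eta],S\}=-\eta$, and the $F[\eta]$ are the fermionic DDF operators. From (5.7),
$$\begin{aligned}&[Q[M],x]=-MS,&&\{Q[M],S\}=-M^T\partial_\rho x,&&\{Q[M],\bar S\}=-\tfrac m2\Pi M^Tx,\\&[\bar Q[M],x]=-M\bar S,&&\{\bar Q[M],\bar S\}=-M^T\partial_{\bar\rho}x,&&\{\bar Q[M],S\}=\tfrac m2\Pi M^Tx .\end{aligned}\tag{6.3}$$

For a pair of quaternions $e=(p,q)$, define
$$M_eS=(pS_1+S_2q,\ p^*S_2-S_1q^*),\qquad Q_e=Q[M_e],\qquad \bar Q_e=\bar Q[M_e],\tag{6.4}$$
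where $*$ denotes quaternion conjugation. The cross terms in the norm of (6.4) cancel, so $M_e^TM_e=|e|^2$. The $M_e$ are thus the chiral gamma matrices of SO(8), written in the basis (5.2).

The 32 fermionic generators are $Q_e$, $\bar Q_e$, and the sixteen $F[\eta]$ for which $\eta$ depends only on $t$. Applying (6.3) twice gives
$$Q_e^2=|e|^2\,\mathcal P,\qquad \bar Q_e^2=|e|^2\,\bar{\mathcal P},\qquad \{Q_e,\bar Q_{e'}\}=\tfrac m2J(A,B),\tag{6.5}$$
with
$$A=M_{e'}\Pi M_e^T-M_e\Pi M_{e'}^T,\qquad B=M_e^TM_{e'}\Pi-\Pi M_{e'}^TM_e .$$
When (6.4) is inserted, the terms bilinear in $p,q'$ or in $q,p'$ cancel. The remaining terms give $A=A_r$ and $B=B_r$, where
$$r_1=p'p^*-pp'^*,\quad r_2=q^*q'-q'^*q,\quad r_3=p^*p'-p'^*p,\quad r_4=q'q^*-qq'^* .\tag{6.6}$$
The other nonvanishing brackets are
$$\begin{aligned}&\{F[\eta],F[\eta']\}=i\alpha(\eta\cdot\eta'+\bar\eta\cdot\bar\eta'),\\&[iH,F[\eta]]=-F[\dot\eta],\qquad [J(r),F[\eta]]=-F[B_r\eta],\\&[Q_e,K[f]]=\tfrac12F[M_e^T\dot f],\qquad \{Q_e,F[\eta]\}=-K[M_e\eta],\\&[J(r),Q_{(p,q)}]=-Q_{(r_1p-pr_3,\ r_4q-qr_2)},\end{aligned}\tag{6.7}$$
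together with their barred partners.

The 62 generators therefore close, apart from the central element $\mathcal P-\bar{\mathcal P}$, which vanishes on physical states. In the basis (6.4) one has $\gamma^{1234}=\pm\Pi$, with the sign fixed by an orientation. In the gauge (3.6), our generators then reduce to the charges $P^-,P^+,P^I,J^{+I},J^{ij},J^{i'j'},Q^+,Q^-$ of [4], up to normalization. Equations (5.10) and (6.5)–(6.7) are the plane wave superalgebra of [2].

The four supersymmetries of [8] are among these generators. By (6.3), the operator
$$R_\pm+\tfrac1{\sqrt2}\big(Q_{(1,0)}\pm iQ_{(0,1)}\big)$$
shifts $\Theta^\pm$ by a constant and leaves $X$ unchanged, as in [8]. We saw in section 4 that $R_\pm$ vanishes on physical states. The other twelve $Q_e$ and $\bar Q_e$, those with $p$ and $q$ imaginary, are not manifest in the U(4) action even in flat space.

Commuting with the constraints does not by itself make a charge a spacetime symmetry. The free light-cone theory is known to have additional conserved charges [5,22], and (5.5) gives a full $so(8)\oplus so(8)$ of them. The rotations of the background are singled out by the following statement.

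*If $J(A,B)$, the $Q_e$ and the $\bar Q_e$ generate a finite dimensional superalgebra, then $J(A,B)$ is one of the rotations $J(r)$.*

To prove this, let $\mathcal C$ be the space of the matrices $M_e$. We first show that the algebra contains $Q[N]$ only if $N\in\mathcal C$. By subtracting an element of $\mathcal C$, we may assume that $N$ is trace-orthogonal to $\mathcal C$.

Fix $e$ and set $Z=\{Q[N],Q_e\}$. By (6.3), $Z$ acts on $x$ as $C\partial_\rho$ and on $S$ as $C'\partial_\rho$, where
$$C=NM_e^T+M_eN^T,\qquad C'=N^TM_e+M_e^TN .$$
Define $\mathcal LM=MC'-CM$. Induction on $n$ gives
$$\big[({\rm ad}\,Z)^nQ[M],\,x\big]=-(\mathcal L^nM)\,\partial_\rho^nS .\tag{6.8}$$
The map $\mathcal L$ is symmetric with respect to the trace form. Hence $\mathcal LM\ne0$ implies $\mathcal L^nM\neq0$ for all $n$. The operators $({\rm ad}\,Z)^nQ[M]$ are then linearly independent, because $S$ contains infinitely many frequencies.

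Finite dimensionality therefore requires $CM=MC'$ for all $M\in\mathcal C$. It follows that $C$ commutes with every product $M_{e'}M_{e''}^T$. These products generate all $8\times8$ matrices, so $C$ is a multiple of the identity. Since $C$ is traceless, it vanishes, and this holds for every $e$.

Now choose an orthonormal basis $M_0,\dots,M_7$ of $\mathcal C$. The vanishing of $C$ says that $NM_0^T$ is antisymmetric and anticommutes with the seven matrices $M_iM_0^T$. The product of these seven matrices is $\pm1$, so $N=0$. The same argument applies to $\bar Q[N]$.

From (5.8) we have
$$[J(A,B),Q[M]]=Q[MB-AM],\qquad [J(A,B),\bar Q[M]]=\bar Q[M\,\Pi B\Pi-AM].$$
Thus both pairs $(A,B)$ and $(A,\Pi B\Pi)$ preserve $\mathcal C$. By Cartan's triality [23], the pairs that preserve $\mathcal C$ form the graph of a bijection $A\mapsto B$ of $so(8)$. Hence $B=\Pi B\Pi$.

Since $\Pi M_{(p,q)}\Pi=M_{(p,-q)}$, the pair $(\Pi A\Pi,\Pi B\Pi)$ also preserves $\mathcal C$. Hence $A=\Pi A\Pi$, which means that $A=A_r$ for some $r$. The pair $(A_r,B_r)$ preserves $\mathcal C$ by (6.7), so $B=B_r$. This completes the proof.

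We can now identify all the generators of [10]. The sixteen odd ones are the integrals of $\psi^\pm$ and $\bar\psi^\pm$ over a time slice. They are the charges $F[\eta]$ with constant initial data on that slice, and so they are the kinematical supercharges of [4].

The U(4) generators are the charges (5.5) with $A\in u(4)$ and with $S$ and $\bar S$ in conjugate representations. The six antisymmetric ones form the diagonal SO(4) in (5.9). The ten symmetric ones mix $x_1$ with $x_2$, so none of them is a $J(r)$. They are accidental symmetries of the free string, and no finite dimensional superalgebra contains any of them together with the supersymmetries of the plane wave.
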